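# Bounding the Queues of Selfish Traffic with a Continuum of Limit Orders

Claude

*Autonomous unpublished manuscript*

## Abstract

The fluid queueing model is a standard description of selfish traffic over time. Cominetti, Correa and Olver proved that equilibrium queues stay bounded when traffic enters at a constant rate no larger than the minimum cut. They left open whether this remains true when the rate varies. We prove that it does, on every network.

For integer capacities with sum $\Gamma$, $n$ nodes and transit times at most $\tau$, every journey takes time $O(\Gamma^2\log(2\Gamma)\,n\tau)$. For real capacities, we give a bound that depends only on $\tau$ and the number of arcs. For arbitrary inflow and general monotone links, the network performs as well as one queue served at a $(1-\varepsilon)$ fraction of the minimum cut, up to a delay polylogarithmic in the capacities. These proofs adapt an idea from batch exchanges: split a monotone response into a continuum of threshold orders, bound each one, and integrate.

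A separate threshold argument gives bounded queues at full capacity in all single-sink networks. It also covers instantaneous equilibria and atomic packet games, where boundedness at full capacity was known only for special graphs.

## 1 Introduction

A network cannot carry traffic faster than its minimum cut allows. A central planner can sustain that rate with bounded queues. Selfish travellers need not follow the planner's routes, and it is natural to ask whether they can build ever longer queues in a network that has room for all of them.

For constant inflow they cannot [Cominetti et al. 2022]. The proof shows that the equilibrium reaches a steady state, so capacity is wasted only during one transient. With varying inflow there may be no steady state. Each change of rate can start a new transient, and at full load there is no spare capacity to make up the loss. Cominetti et al. left this case open, and we settle it here.

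Our starting point is the analysis of batch exchanges by Ramseyer et al. [2024]. They treat a market maker as a continuum of limit orders, so that an inequality for single orders can be integrated. We apply this method to links and to the queues on them.

### 1.1 Preliminaries

#### 1.1.1 Fluid Queueing Networks

Each arc $e=vw$ of a directed graph $(V,E)$ has a capacity $\nu_e>0$ and a transit time $\tau_e\ge0$. Flow entering $e$ joins a first-in-first-out queue served at rate $\nu_e$, and then travels for time $\tau_e$ [Vickrey 1969]. The network starts empty.

In a *dynamic equilibrium*, almost every particle takes a fastest route from the source $s$ to the sink $t$, anticipating the queues it will meet. Let $\ell_v(\theta)$ be the earliest arrival time at $v$ for a particle leaving $s$ at time $\theta$. Its *journey time* is $\ell_t(\theta)-\theta$.

#### 1.1.2 Limit Orders and Supply Curves

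A limit order sells a fixed quantity once an exchange rate passes a threshold. A trader with a nondecreasing supply curve $S$ acts like a continuum of such orders, with quantity $dS(r)$ at threshold $r$ [Ramseyer et al. 2024].

An arc also responds at a threshold. It carries nothing when the time difference between its ends is below $\tau_e$, and it runs at rate $\nu_e$ when the difference is above $\tau_e$. Superposing such arcs gives a general link.

**Definition (Supply curve).** A supply curve for $e$ is a nondecreasing, right-continuous function $S_e$ that equals $0$ on $(-\infty,0)$ and $\nu_e$ on $[\tau,\infty)$. Its transit time is $\tau_e=\inf\{r:S_e(r)>0\}$.

Here $S_e(r)$ is the exit rate of the link when crossing it takes time $r$. The fluid queueing model is the case $S_e(r)=\nu_e\mathbf 1[r\ge\tau_e]$.

### 1.2 System Model

1. There are $n$ nodes and $m$ arcs. Every node can reach $t$, and every directed cycle has positive transit time.
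2. The number $\tau>0$ bounds all transit times. We write $\Lambda=n\tau$ and $\Gamma=\sum_e\nu_e$.
3. Except in Theorem 1.3, there is one source $s\neq t$, and it can reach every node. The minimum $s$–$t$ cut has capacity $\kappa$.
4. The inflow rate $u(\theta)\ge0$ is locally integrable, and $U(\theta)=\int_0^\theta u$.

### 1.3 Our Results

#### 1.3.1 Bounded Queues at Full Capacity

**Theorem 1.1.** *Suppose $u(\theta)\le\kappa$ for almost all $\theta$. In every dynamic equilibrium of the fluid queueing model, all journey times and waiting times are at most*
$$(31+8\ln\hat\Gamma)\,\hat\Gamma^2\,n\tau .$$
*For integer capacities one can take $\hat\Gamma=\Gamma$. For arbitrary real capacities one can take $\hat\Gamma=m(2\sqrt m)^m$.*

The threshold $\kappa$ cannot be raised, and a path shows that a factor of order $n\tau$ is needed.

#### 1.3.2 Arbitrary Inflow and General Links

For $0<\varepsilon<1$, define
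$$T_\varepsilon(\theta)=\max_{0\le\theta'\le\theta}\left\{\theta'+\frac{U(\theta)-U(\theta')}{(1-\varepsilon)\kappa}\right\}.$$
This is the time at which particle $\theta$ would leave a single queue served at rate $(1-\varepsilon)\kappa$.

**Theorem 1.2.** *For any inflow and any supply curves, every equilibrium trajectory (§2) satisfies*
$$\ell_t(\theta)\le T_\varepsilon(\theta)+\frac{8n\tau}{\varepsilon^2}\left(5+\ln\frac{\Gamma}{\varepsilon\kappa}\right)^2\qquad\text{for all }\theta\ge 0 .$$

If $u\le(1-\varepsilon)\kappa$, then $T_\varepsilon(\theta)=\theta$, and the second term bounds every journey time.

#### 1.3.3 Beyond Single-Source Fluid Equilibria

Now let traffic be released at any nodes, all bound for $t$. Write $\delta^+(X)$ for the arcs leaving a node set $X$. Call the releases *$\sigma$-feasible* if, for every $X\subseteq V\setminus\{t\}$ and every time interval $I$, at most $\nu(\delta^+(X))\,|I|+\sigma$ is released in $X$ during $I$.

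**Theorem 1.3.** *If the releases are $\sigma$-feasible, then the amount of traffic in the network is bounded by a constant depending only on the network and $\sigma$, in every*

1. *dynamic equilibrium,*
2. *instantaneous dynamic equilibrium, and*
3. *pure equilibrium of the atomic packet game.*

*If they are not $\sigma$-feasible for any $\sigma$, then no routing keeps this amount bounded.*

The three models are defined in §6. The constant we obtain is exponential in the size of the network.

### 1.4 Related Work

Koch and Skutella [2011] and Cominetti et al. [2015] characterized the derivatives of dynamic equilibria. The closest work to ours is that of Cominetti et al. [2022], who prove convergence to a steady state for constant inflow at most $\kappa$. Olver et al. [2021] extend convergence to every constant inflow. Neither result bounds queues when the inflow keeps changing.

The potential $\Delta$ in §4 is, up to sign, that of Cominetti et al. [2022]. Lemma 4.2 adapts their analysis of its derivative by level sets. Our new step is to truncate this potential at every level and average over the levels.

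Instantaneous equilibria were introduced by Graf et al. [2020]. Senge [2026, §10.42.1] reports bounded queues strictly below the minimum cut. At the minimum cut, that report obtains sublinear growth in general and boundedness on parallel paths. Atomic games with unending arrivals are studied by Scarsini et al. [2018] and by Cao et al. [2017, 2022], who prove boundedness on series-parallel networks. Theorem 1.3 removes these restrictions on the graph.

The cancellation of logarithms in Lemma 5.1 comes from the convex programs of Devanur et al. [2016] and Ramseyer et al. [2024]. Links whose delay depends on their exit rate appear in Chu [1995]. Theorem 1.2 has the form of a service-curve guarantee [Le Boudec and Thiran 2001]. The hierarchy of thresholds in §6 follows an idea used for adversarial load balancing by Anshelevich et al. [2008].

## 2 Axioms of Equilibrium Trajectories

For $e=vw$, write $d_e=\ell_w-\ell_v$. We call $p_v=\ell_v'$ the *price* of $v$. An *equilibrium trajectory* is a family $(\ell_v)_{v\in V}$ satisfying three axioms.

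**Axiom 1 (Arrival times).** Each $\ell_v$ is nondecreasing and locally absolutely continuous. Also $\ell_s(\theta)=\theta$, and $d_e(0)\le\tau_e$ for all $e$.

**Axiom 2 (Conservation).** For almost every $\theta$, the particles leaving at $\theta$ are routed by a static $s$–$t$ flow $x=x(\theta)$ of value $u(\theta)$.

**Axiom 3 (Supply response).** For each $e=vw$, this flow satisfies $x_e=p_w\varphi_e$ for some $\varphi_e\in[S_e(d_e-),S_e(d_e)]$.

Axioms 2 and 3 have the shape of the clearing conditions of a batch exchange. The value traded is a price times a supply, and value is conserved at each asset.

Arcs with $x_e>0$ have $d_e\ge\tau_e$, so they contain no cycle. Hence $x$ decomposes into $s$–$t$ paths along which $\ell$ never decreases. Every node on such a path has positive price.

We use the following known properties of dynamic equilibria in the fluid queueing model [Cominetti et al. 2015; see Kaiser 2020, §§3–4, for locally integrable inflow]. Call $e$ *active* if $d_e\ge\tau_e$ and *queued* if $d_e>\tau_e$.

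- Axiom 1 holds, and every node is reachable from $s$ by active arcs. In particular, $\ell_v(\theta)\ge\theta$.
- The waiting time on $e=vw$ at time $\ell_v(\theta)$ is $(d_e-\tau_e)_+$.
- For almost every $\theta$ there is a flow $x$ of value $u(\theta)$ on the active arcs. On each active arc $p_w\le\rho_e$, with equality if $x_e>0$. Here $\rho_e=x_e/\nu_e$ on queued arcs, and $\rho_e=\max\{p_v,x_e/\nu_e\}$ on the others.

The last property gives $x_e=\nu_ep_w$ on queued arcs and $0\le x_e\le\nu_ep_w$ on the other active arcs. Thus every dynamic equilibrium is an equilibrium trajectory.

**Observation 2.1.** *In an equilibrium trajectory, if $e=vw$ has $d_e>\tau_e$, then $\ell_w\le\ell_t$.*

*Proof.* Suppose $\ell_w>\max\{\ell_t,\ell_v+\tau_e\}$ at $\theta_1$. This inequality fails at time $0$. Let $\theta_0<\theta_1$ be the last time it fails.

Almost everywhere on $(\theta_0,\theta_1)$, the path decomposition gives $x_e=0$, while $\varphi_e>0$. So $p_w=0$ there, and $\ell_w(\theta_1)=\ell_w(\theta_0)$. Since $\ell_t$ and $\ell_v$ are nondecreasing, the inequality fails at $\theta_1$ too, a contradiction. ∎

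In the fluid queueing model, waiting times are therefore at most journey times, and it suffices to bound the latter.

Call $\theta$ *regular* if $\ell$ and $U$ are differentiable there with $U'=u$, Axioms 2 and 3 hold, and $p_v=p_w$ whenever $d_e(\theta)$ is a jump point of $S_e$. Almost every $\theta$ is regular. Indeed, there are countably many jumps, and the derivative of $d_e$ vanishes almost everywhere on each of its level sets.

## 3 From a Queue to a Continuum of Levels

Fix a reference rate $\mu>0$. Define the *height* of $v$ and the *reference price* by
$$y_v=\ell_v-U/\mu,\qquad c=u/\mu .$$
Then $y_v'=p_v-c$ and $y_w-y_v=d_e$.

Fix positive arc weights $\hat\nu_e$, with sum $\hat\Gamma$ and minimum cut $\hat\kappa$. Fix Lipschitz functions $\Phi_e$ with
$$\hat\nu_e(d-\tau)_+\le\Phi_e(d)\le\hat\nu_e(d-\tau_e)_+ . \tag{1}$$
For a level $a\in\mathbb R$ and a slack $0<\eta\le\hat\kappa$, put
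$$Q_a=\sum_{e=vw}\Phi_e\big(y_w-\max\{y_v,a\}\big),\qquad G_a=Q_a-(\hat\kappa-\eta)(y_t-a)_+ .$$
Informally, $Q_a$ is the weighted amount of queueing above height $a$.

**Lemma 3.1.** *For every $a$, we have $0\le Q_a\le\hat\Gamma(y_t-a)_+$. If $y_s\le a\le y_t$, then $Q_a\ge\hat\kappa(y_t-a-\Lambda)$.*

*Proof.* An arc contributes only if $d_e>\tau_e$. In that case $y_w\le y_t$ by Observation 2.1, which gives the upper bound.

For the lower bound, use
$$\big(y_w-\max\{y_v,a\}-\tau\big)_+\ge\max\{y_w,a\}-\max\{y_v,a\}-\tau .$$
Along a simple $s$–$t$ path, the right sides sum to at least $y_t-a-\Lambda$. Now sum over a path decomposition of a maximum flow for $\hat\nu$, and apply (1). ∎

Call $a$ *clear* at time $\theta$ if no node has height in $[a,a+\tau]$. Every arc crossing a clear level upward runs at capacity. The part of the network above that level is then shielded from changes in the inflow, and we will see that $G_a$ cannot increase.

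No single level need stay clear. However, the levels that are not clear always have total length at most $\Lambda$. We therefore integrate over levels on a scale $L$ much larger than $\Lambda$.

**Lemma 3.2 (Averaging).** *Let $f\ge y_s$ be nondecreasing and locally absolutely continuous. Put $D=y_t-f$, and let $L\ge4\hat\kappa\Lambda/\eta$. Let $\xi\ge0$ be locally integrable. Suppose that, for almost every $\theta$ and almost every $a\in(f(\theta),y_t(\theta))$,*
$$G_a'(\theta)\le\begin{cases}0&\text{if $a$ is clear,}\\ \xi(\theta)&\text{otherwise.}\end{cases}$$
*If $D\ge3L$ on $[\theta_0,\theta_1]$, then*
$$y_t(\theta_1)-y_t(\theta_0)\le L\ln\frac{2\hat\Gamma}{\eta}+\frac{2\Lambda}{\eta L}\int_{\theta_0}^{\theta_1}\xi .$$

*Proof.* Define
$$\Psi(\theta)=\int_{f(\theta)}^\infty e^{a/L}G_a(\theta)\,da .$$
By Lemma 3.1, $G_a=0$ for $a\ge y_t$, and
$$\eta r-\hat\kappa\Lambda\le G_{y_t-r}\le\hat\Gamma r\qquad(0\le r\le D).$$
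We have $\int_0^{3L}re^{-r/L}dr=(1-4e^{-3})L^2>0.8L^2$ and $\hat\kappa\Lambda\le\eta L/4$. So on $[\theta_0,\theta_1]$ we get $G_f\ge0$ and
$$\tfrac12\eta L^2e^{y_t/L}\le\Psi\le\hat\Gamma L^2e^{y_t/L}. \tag{2}$$

The function $G_a$ is Lipschitz in $a$ and in the heights. Hence $\Psi$ is absolutely continuous, and dominated convergence gives, almost everywhere,
$$\Psi'=\int_f^{y_t}e^{a/L}G_a'\,da-f'e^{f/L}G_f\le\Lambda\,\xi\,e^{y_t/L}.$$
By (2), $(L\ln\Psi)'\le2\Lambda\xi/(\eta L)$. Integrate this inequality, and use the lower bound in (2) at $\theta_1$ and the upper bound at $\theta_0$. ∎

## 4 Bounded Queues at Full Capacity

This section concerns the fluid queueing model with $u\le\kappa$.

### 4.1 Choosing the Weights

Call $\hat\nu\in\mathbb R^E$ a *proxy* for $\nu$ if, for every $k\in\{-2,\dots,2\}^E$,
$$k\cdot\nu>0\ \Rightarrow\ k\cdot\hat\nu\ge1,\qquad\qquad k\cdot\nu=0\ \Rightarrow\ k\cdot\hat\nu=0 .$$

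**Lemma 4.1.** *Integer capacities are their own proxy. Every $\nu$ has a proxy with $\hat\Gamma\le m(2\sqrt m)^m$.*

*Proof.* The first claim is immediate. For the second, the proxies form a polyhedron that contains a large multiple of $\nu$. It lies in $\{\hat\nu\ge1\}$, so it has a vertex. A vertex solves a nonsingular $m\times m$ integer system whose coefficients and right sides are at most $2$ in absolute value. By Cramer's rule and Hadamard's inequality, its coordinates are at most $(2\sqrt m)^m$. ∎

Fix a proxy, and let $k^*$ be the indicator vector of a minimum cut for $\nu$. For the indicator $k$ of any other cut, $(k-k^*)\cdot\nu\ge0$ implies $(k-k^*)\cdot\hat\nu\ge0$. Hence $\hat\kappa=k^*\cdot\hat\nu\ge1$.

### 4.2 An Inequality for One Batch

The next lemma treats a single departure time, one price threshold at a time.

**Lemma 4.2.** *Consider a weakly connected digraph with nodes $s\ne t$, whose arcs are identified with distinct arcs of $E$. Let $p\ge0$ be node prices, and let $x$ be an $s$–$t$ flow of value $\kappa c$, where $0\le c\le p_s$. Suppose $x_e=\nu_ep_w$ for the arcs $e=vw$ in a set $E^*$, and $p_v=p_w$ for all other arcs. Then*
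$$\sum_{e=vw\in E^*}\hat\nu_e(p_w-p_v)-\hat\kappa(p_t-p_s)\le-(\max p-\min p)+\hat\kappa(p_s-c).$$

*Proof.* Take $\gamma\in(\min p,\max p)$ that is not a price, and let $H=\{v:p_v>\gamma\}$. Let $k_e$ be $1$ on arcs entering $H$, $-1$ on arcs leaving $H$, and $0$ elsewhere. Put
$$\chi=\mathbf 1[t\in H]-\mathbf 1[s\in H],\qquad \iota=\mathbf 1[c<\gamma<p_s].$$

At least one arc crosses the boundary of $H$, and every such arc lies in $E^*$. Entering arcs have $p_w>\gamma$, and leaving arcs have $p_w<\gamma$. Conservation therefore gives
$$\gamma\,k\cdot\nu<k\cdot x=\chi\kappa c .$$

We claim that $\chi c/\gamma\le\chi+\iota$.

- If $\chi=1$, then $\gamma>p_s\ge c$.
- If $\chi=0$, there is nothing to prove.
- If $\chi=-1$, then $\gamma<p_s$, so either $\gamma\le c$ or $\iota=1$.

Thus $\big((\chi+\iota)k^*-k\big)\cdot\nu>0$. Since $\iota=1$ forces $s\in H$, we have $|\chi+\iota|\le1$. The proxy property now yields
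$$k\cdot\hat\nu-\hat\kappa\chi\le-1+\hat\kappa\iota .$$
Integrate over $\gamma\in(\min p,\max p)$. The integral of $k_e$ is $p_w-p_v$, that of $\chi$ is $p_t-p_s$, and that of $\iota$ is at most $p_s-c$. ∎

### 4.3 Proof of Theorem 1.1

Apply §3 with
$$\mu=\kappa,\qquad\eta=1,\qquad\Phi_e(d)=\hat\nu_e(d-\tau_e)_+,\qquad f=y_s,\qquad L=4(\hat\kappa+1)\hat\Gamma\Lambda .$$
Then $f'=1-c\ge0$, and $D$ is the journey time. Let $\omega=\max_vp_v-\min_vp_v$. All derivatives below are taken at regular times.

*The whole network.* Put $\Delta=\sum_e\Phi_e(d_e)-\hat\kappa D$. No height is below $y_s$, so the sum equals $Q_{y_s}$. Lemma 3.1 gives
$$-\hat\kappa\Lambda\le\Delta\le(\hat\Gamma-\hat\kappa)D. \tag{3}$$
Apply Lemma 4.2 to the active arcs, with $E^*$ the queued arcs. Regularity supplies $p_v=p_w$ on the remaining active arcs. We obtain
$$\Delta'\le-\omega+\hat\kappa f'. \tag{4}$$

*Clear levels.* Let $a\in(y_s,y_t)$ be clear, and let $C=\{v:y_v>a\}$. No active arc leaves $C$. Every arc entering $C$ has $y_w-a>\tau$, so it is queued.

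In the graph of active arcs, contract $V\setminus C$ to a single source, delete loops, and give this source the price $c$. The hypotheses of Lemma 4.2 still hold, and the sum in that lemma is exactly $Q_a'$. Hence $Q_a'-\hat\kappa y_t'\le-|y_t'|$, and so $G_a'\le y_t'-|y_t'|\le0$.

*Other levels.* For all but finitely many $a$, each term of $Q_a$ has derivative $0$, $\hat\nu_e(p_w-p_v)$ or $\hat\nu_e(p_w-c)$. Since $c=p_s-f'$, each of these price differences is at most $\omega+f'$ in absolute value. The same bound holds for $y_t'$. Thus
$$G_a'\le\xi:=2\hat\Gamma(\omega+f').$$

*Combining the bounds.* Suppose $D(\theta_1)>3L$. Since $D(0)\le\Lambda$, there is a last time $\theta_0<\theta_1$ with $D(\theta_0)=3L$. Lemma 3.2 and (4) give
$$
\begin{aligned}
y_t(\theta_1)-y_t(\theta_0)&\le L\ln(2\hat\Gamma)+\frac1{\hat\kappa+1}\int_{\theta_0}^{\theta_1}(\omega+f')\\
&\le L\ln(2\hat\Gamma)+\frac{\Delta(\theta_0)-\Delta(\theta_1)}{\hat\kappa+1}+f(\theta_1)-f(\theta_0).
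\end{aligned}
$$
Subtract $f(\theta_1)-f(\theta_0)$ and use (3):
$$
\begin{aligned}
D(\theta_1)&\le3L+L\ln(2\hat\Gamma)+\frac{3L(\hat\Gamma-\hat\kappa)+\hat\kappa\Lambda}{\hat\kappa+1}\\
&\le12\hat\Gamma(\hat\Gamma+1)\Lambda+L\ln(2\hat\Gamma)+\Lambda .
\end{aligned}
$$
We have $1\le\hat\kappa\le\hat\Gamma$, so $L\le8\hat\Gamma^2\Lambda$. Both the last expression and $3L$ are therefore at most $(31+8\ln\hat\Gamma)\hat\Gamma^2\Lambda$. Lemma 4.1 completes the proof. ∎

## 5 A Delay Bound for General Supply Curves

We now allow any inflow and any supply curves. View link $e$ as a continuum of threshold orders, and add up their potentials:
$$\Phi_e(d)=\int(d-r)_+\,dS_e(r)=\int_{-\infty}^dS_e(r)\,dr .$$
This satisfies (1) with $\hat\nu=\nu$. Take $0<\mu<\kappa$ and $\eta=\kappa-\mu$, so that $G_a=Q_a-\mu(y_t-a)_+$.

**Lemma 5.1.** *At a regular time, for all but countably many $a\in(y_s,y_t)$,*
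$$G_a'\le\begin{cases}0&\text{if $a$ is clear,}\\ u\,\big(1+\ln(\Gamma/\mu)\big)&\text{otherwise.}\end{cases}$$

*Proof.* Exclude the levels that equal a height, and those for which some $y_w-a$ is a jump point of $S_e$. Let $C=\{v:y_v>a\}$. Only arcs with head in $C$ contribute to $Q_a'$.

- An arc inside $C$ contributes $\varphi_e(p_w-p_v)$. At a jump of $S_e$, this holds because $p_v=p_w$.
- An arc entering $C$ contributes $S_e(y_w-a)(p_w-c)$. Put $\bar x_e=p_wS_e(y_w-a)$. Since $y_w-a<d_e$, we have $r_e:=x_e-\bar x_e\ge0$.

An inside arc with $x_e=0$, or an entering arc with $\bar x_e=0$, contributes at most $0$. If $u=0$, this covers all arcs. In that case $y_t'=p_t\ge0$, so $G_a'\le0$.

Assume $u>0$, and omit terms with zero flow from the sums below. Applying $1-1/z\le\ln z$ to each arc gives
$$Q_a'\le\sum_{e\text{ inside}}x_e\ln\frac{p_w}{p_v}+\sum_{e\text{ entering}}\bar x_e\ln\frac{p_w}{c}.$$
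Each path of $x$ enters $C$ once and stays there, so the logarithms telescope:
$$Q_a'\le u\ln\frac{p_t}{c}+\sum_{e\text{ entering}}r_e\ln\frac c{p_w}.$$
The first term is at most $u(p_t/c-1)=\mu y_t'$. Hence $G_a'$ is at most the last sum.

If $a$ is clear, then $S_e(y_w-a)=\nu_e$ on entering arcs, and every $r_e$ is zero. For any $a$,
$$\ln\frac c{p_w}=\ln\frac\Gamma\mu+\ln\frac u{\Gamma p_w}\le\ln\frac\Gamma\mu+\frac u{\Gamma p_w}.$$
The claim follows from $\sum r_e\le u$ and $r_e\le\nu_ep_w$. ∎

**Proof of Theorem 1.2.** Set
$$\eta=\frac{\varepsilon\kappa}2,\qquad\mu=\kappa-\eta,\qquad\lambda=1+\ln\frac\Gamma\mu,\qquad L=\frac{8\Lambda\lambda}{\varepsilon^2},\qquad f=T_\varepsilon-\frac U\mu .$$
Then $L\ge4\kappa\Lambda/\eta$, $f\ge y_s$ and $D=\ell_t-T_\varepsilon$.

The function $T_\varepsilon-U/((1-\varepsilon)\kappa)$ is the running maximum of a locally absolutely continuous function. It is therefore nondecreasing and locally absolutely continuous, and
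$$f'\ge\frac u{(1-\varepsilon)\kappa}-\frac u\mu\ge\frac{\varepsilon u}{2\kappa}.$$

By Lemma 5.1, we may apply Lemma 3.2 with $\xi=\lambda u$. Here $2\Lambda\xi/(\eta L)=\varepsilon u/(2\kappa)\le f'$. So $D$ grows by at most $L\ln(2\Gamma/\eta)$ over any interval on which $D\ge3L$. Since $D(0)\le\Lambda$, at all times
$$D\le L\left(3+\ln\frac{4\Gamma}{\varepsilon\kappa}\right).$$
Both $\lambda$ and the factor in parentheses are at most $5+\ln(\Gamma/(\varepsilon\kappa))$. ∎

## 6 Beyond Single-Source Fluid Equilibria

Traffic may now be released at any node other than $t$. It is absorbed at $t$, so we delete the arcs leaving $t$. We consider three models.

1. **Dynamic equilibrium.** Almost all flow entering an arc $e=vw$ does so at a time when $e$ begins a fastest route from $v$ to $t$. Routes are evaluated using the queues that will actually be met.
2. **Instantaneous dynamic equilibrium.** The same condition holds, with routes evaluated using the current queues.
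3. **Atomic packet game.** Time is discrete, and capacities and transit times are positive integers. In each step, the unit packets entering $e$ join its queue, under any tie-breaking rule. Then the first $\nu_e$ waiting packets, or all of them if there are fewer, start their transit. Each packet minimizes its arrival time. It either chooses a walk in advance or chooses its next arc at each node. On an acyclic network, all walks are paths.

### 6.1 Cautious Routing

For $I=(\theta,\theta']$, let $A_e(I)$ and $B_e(I)$ be the amounts entering and leaving $e$ during $I$. Let $U_X(I)$ be the amount released in $X$. The *load* $z_e(\theta)$ is the amount on $e$, waiting or in transit, after all events at time $\theta$. Nothing happens before time $0$.

Put $\beta=\sigma+\Gamma(\tau+1)$. Appendix A checks that, under $\sigma$-feasible releases, every routing in these models has the following properties.

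- **(P1)** $B_e(I)\le\nu_e|I|+\beta$.
- **(P2)** If $z_e>\beta$ throughout $I$, then $B_e(I)\ge\nu_e|I|-\beta$.
- **(P3)** $U_X(I)\le\nu(\delta^+(X))|I|+\beta$ for all $X\subseteq V\setminus\{t\}$.
- **(P4)** A particle entering $e$ at time $\theta$ spends time between $(z_e(\theta)-\beta)/\nu_e$ and $(z_e(\theta)+\beta)/\nu_e$ on it.

Conservation, (P1) and (P3) give
$$\sum_eA_e(I)\le2\Gamma|I|+(m+1)\beta. \tag{5}$$

Let $h_v(\theta)$ be the minimum, over $v$–$t$ paths, of the largest load on the path, with $h_t=0$. For $e=vw$, let $h_e=\max\{z_e,h_w\}$.

**Definition (Cautious routing).** For $\alpha\ge1$, a routing is *$\alpha$-cautious* if almost all traffic entering an arc $e=vw$ does so at times when $h_e\le\alpha(h_v+\beta)$.

**Proposition 6.1.** *Under (P1)–(P3), every $\alpha$-cautious routing has total load at most $6(m+1)\beta(\alpha+2)^m$ at all times.*

*Proof.* Put $M=3(m+1)\beta$, $b_0=0$ and
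$$b_{k+1}=b_k+M+\alpha(b_k+2M).$$
By induction, $b_k+2M\le2M(\alpha+2)^k$.

For $F\subseteq E$, let $N(F)$ be the set of nodes that can reach $t$ within $F$, including $t$. Call $F$ *rooted* if every arc of $F$ has its head in $N(F)$. Let $\partial F$ be the set of arcs outside $F$ with head in $N(F)$. The empty set is rooted, and adding an arc of $\partial F$ to a rooted set $F$ keeps it rooted.

For a rooted set $F$ with $|F|=k$, define
$$P_F=z(E\setminus F)+b_k .$$
Say that $F$ is *separated* at a given time if
$$z(F)<b_k+M\qquad\text{and}\qquad z_e>\alpha(b_k+2M)\ \text{ for all }e\in\partial F .$$
If the first condition fails, then $P_\emptyset\ge P_F+M$. If the second fails at $e$, then $P_{F\cup\{e\}}\ge P_F+M$.

*While $F$ is separated, $P_F$ barely grows.* Suppose $F$ is separated throughout $I$, and let $X=V\setminus N(F)$. Consider $e=vw\notin F$ with $v\in N(F)$. Then $h_v<b_k+M$. On any walk to $t$ that starts with $e$, the last arc outside $F$ lies in $\partial F$. Hence $h_e>\alpha(h_v+\beta)$, and $A_e(I)=0$.

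So traffic enters $E\setminus F$ only at nodes of $X$. No arc of $F$ touches $X$. By conservation at the nodes of $X$, the change in $P_F$ over $I$ is
$$U_X(I)-\sum_{e\in\partial F}B_e(I).$$
Since $\delta^+(X)\subseteq\partial F$, properties (P2) and (P3) bound this by $(m+1)\beta=M/3$.

*The maximum is bounded.* Fix a horizon, and let $K<\infty$ be the supremum of $P_F(\theta)$ over rooted sets $F$ and times $\theta$ up to the horizon. Fix one such $F$ and $\theta\ge0$. Let $J$ be the set of times $\theta'\le\theta$ that are negative or at which $F$ is not separated. On $J$ we have $P_F\le\max\{b_m,K-M\}$.

Let $\theta_0=\sup J$. Applying (5) to $(\theta',\theta_0]$, with $\theta'\in J$ tending to $\theta_0$, gives
$$P_F(\theta_0)\le\max\{b_m,K-M\}+M/3 .$$
The set $F$ is separated on $(\theta_0,\theta]$, which adds at most another $M/3$. Taking the supremum,
$$K\le\max\{b_m,K-M\}+2M/3 .$$
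Therefore $K\le b_m+M$, whatever the horizon. The total load is $P_\emptyset\le K$. ∎

### 6.2 Equilibria Are Cautious

**Lemma 6.2.** *Let $R=\Gamma/\min_e\nu_e$. Under $\sigma$-feasible releases, every equilibrium in the three models is $\alpha$-cautious with $\alpha=(m+5)(3R)^n$.*

*Proof.* Suppose a particle starts at time $\theta$ along a walk whose largest load at that time is $z$. We bound its travel time regardless of what other traffic does.

For a lower bound, suppose it enters an arc $e$ with $z_e(\theta)=z$ at time $\theta'\ge\theta$. By (P1), $z_e(\theta')\ge z-\nu_e(\theta'-\theta)-\beta$. By (P4), it leaves no earlier than $\theta+(z-2\beta)/\nu_e$. So its travel time is at least $(z-2\beta)/\Gamma$.

For an upper bound, suppose the walk is a simple path. Let $t_i$ be the time spent on its first $i$ arcs, and put $Z=z+(m+2)\beta$. By (5) and (P4),
$$\Gamma t_{i+1}+Z\le\Gamma t_i+Z+R(Z+2\Gamma t_i)\le3R(\Gamma t_i+Z).$$
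So its travel time is at most $(3R)^nZ/\Gamma$.

In models 1 and 3, consider a particle that enters $e=vw$. Its remaining route has largest load at least $h_e$. It could instead follow a simple path attaining $h_v$. For a packet, this deviation changes nothing before the current time, and changes each current load by at most $1\le\beta$. The deviation is not profitable, so
$$h_e-2\beta\le(3R)^n\big(h_v+(m+3)\beta\big).$$

In model 2, apply (P4) to the current times of all arcs on the two routes. This gives $h_e-\beta\le nR(h_v+\beta)$. Both inequalities imply $h_e\le\alpha(h_v+\beta)$. ∎

**Proof of Theorem 1.3.** The first claim follows from Lemma 6.2 and Proposition 6.1.

For the second, suppose some routing keeps the total load at most $K$. Traffic released in $X$ during $I$ either exits an arc of $\delta^+(X)$ during $I$, or is still in the network at the end of $I$. An arc discharges at most $\nu_e(|I|+1)$ during $I$. Hence the releases are $(K+\Gamma)$-feasible. ∎

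## 7 Conclusion and Open Problems

Selfish traffic with a common destination keeps its queues bounded whenever any routing can. This holds at full load and under inflow that never settles. For single-source fluid equilibria, integrating over a continuum of thresholds gives explicit delay bounds without any appeal to a steady state.

**Open Problems:** Theorem 1.1 is pseudopolynomial for integer capacities, and its capacity-free form is exponential in $m$. We do not know whether a bound of $\mathrm{poly}(m)\,\tau$ holds at full load. We also do not know whether the exponential constant in Theorem 1.3 is necessary for any of the three models.

## A Verification of (P1)–(P4)

Property (P3) holds because $\beta\ge\sigma$.

**Fluid models.** Outflow rates are at most $\nu_e$, which gives (P1). Let $q_e$ be the queue volume. Then $q_e\le z_e\le q_e+\nu_e\tau_e$. The time spent on the arc is $\tau_e+q_e/\nu_e$, which gives (P4). If $z_e>\beta$ on $(\theta,\theta']$, then the queue is nonempty there. So the arc discharges at rate $\nu_e$ on $(\theta+\tau_e,\theta']$, which gives (P2).

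**Packet model.** At most $\nu_e$ packets leave $e$ in each step, which gives (P1). Let $q$ be the queue length in step $k$, after arrivals and before service. Then
$$q\le z_e(k)\le q+\nu_e(\tau_e-1).$$
If $z_e(k)>\beta$, then $q\ge\nu_e$, so $\nu_e$ packets leave at time $k+\tau_e$. The interval $(\theta,\theta'-\tau_e]$ contains at least $\theta'-\theta-\tau_e-1$ integers, which gives (P2).

At most $\sigma+\Gamma$ packets enter $e$ in one step. An entering packet therefore has $j$ packets ahead of it, where $q-\sigma-\Gamma\le j<q$. It spends time $\tau_e+\lfloor j/\nu_e\rfloor$ on the arc. Multiplied by $\nu_e$, this time lies between $z_e(k)-\sigma-\Gamma$ and $z_e(k)+\nu_e\tau_e$, which gives (P4). ∎
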